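# On Linear Programming with Violations in 3D

Claude

*Autonomous unpublished manuscript*

## Abstract

We study linear programming with violations in three dimensions. The input is a set of $n$ halfspaces and an integer $k$, and the goal is to find the lowest point that lies in all but at most $k$ of them. Chan (FOCS 2002) solved the planar problem in $O((n+k^2)\log n)$ expected time. In 3D, the best bound has remained his $\tilde O(n+k^{11/4}n^{1/4})$ expected time, short of the natural target $\tilde O(n+k^3)$.

We reach this target with a deterministic algorithm that runs in $O((n+k^3)\log n)$ time. It lists every local minimum with at most $k$ violations together with its number of violations, and for this task it is optimal up to the logarithmic factor. The same bound follows for separating two point sets by a plane in 3D, or by a circle in 2D, with the minimum number $k$ of errors, and for computing the Tukey depth $k$ of a point in 4D. If $(1+\varepsilon)k$ violations are allowed, we obtain a randomized algorithm with running time $\tilde O(n+\varepsilon^{-7/2})$.

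Both results count violations by the *directions* of the violated constraints. The approximate one also samples conflict lists, as in the range summary queries of Afshani, Cheng, Basu Roy and Wei.

## 1 Introduction

Linear programming in a fixed dimension is among the basic tools of computational geometry, and it takes only linear time [20]. A typical use is classification. Suppose a laboratory takes three measurements of each of $n$ specimens and labels each specimen as healthy or sick. Every specimen puts one linear constraint on the coefficients of a separating plane, so linear programming finds such a plane if there is one.

However, a single wrong label can make the program infeasible. What we really want is a plane that errs on few specimens. Inspecting the whole arrangement of the constraints takes $\Theta(n^3)$ time, which is wasteful when the number $k$ of errors is much smaller than $n$. We would like to pay for $n$ only near-linearly and to charge the rest to $k$.

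**Levels and local minima.** A *constraint* is a closed halfspace $h=\{x\in\mathbb R^3: s_h(x)\ge 0\}$, where $s_h$ is an affine function. For a set $G$ of constraints, let $V_G(q)=\{h\in G: s_h(q)<0\}$ be the set of constraints *violated* by the point $q$. For the input set $H$ we write $V(q)$, and we call $|V(q)|$ the *level* of $q$. The objective is the height $z(q)$.

A *vertex* is the common point of the bounding planes of three constraints, called its *basis*. A vertex is a *local minimum* if it is the lowest point in the intersection of its three basis constraints.

### 1.1 The Problems, Previous Work, and Related Results

As is customary in low-dimensional linear programming, we search inside a bounding tetrahedron $T$.

**Problem 1 (LP with violations).** Given a set $H$ of $n$ constraints, a tetrahedron $T$ and an integer $1\le k\le n$, find the lowest point of $T$ with level at most $k$, or report that there is none.

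**Problem 2 (Approximate LP with violations).** Given in addition $0<\varepsilon\le1$, do one of the following. Either report correctly that no point of $T$ has level at most $k$, or return a point of $T$ that has level at most $(1+\varepsilon)k$ and is no higher than any point of $T$ with level at most $k$.

Each problem has a *minimization version*, in which $k$ is not given and we seek a point of $T$ of minimum, or approximately minimum, level.

**Notation.** The symbol $\tilde O$ hides factors $\log^{O(1)}n$. "With high probability" means with probability at least $1-n^{-a}$, for any constant $a$ fixed in advance. We write $\bigcap G$ for the intersection of the constraints in $G$.

#### 1.1.1 Previous Results

In the plane, Everett, Robert and van Kreveld [11] gave an $O(n\log n+nk)$ time algorithm. Matoušek [19] solved the problem in dimension $d$ in $O(nk^{d+1})$ time by walking between local minima. With dynamic data structures, his method takes roughly $n+k^4$ time in 3D, and roughly $n+k^3$ time in the special case where some point satisfies *all* the constraints. The applications above do not fall under this special case.

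The closest earlier work is that of Chan [5]. He covers the shallow part of the arrangement by few convex chains or surfaces and looks for the optimum where they meet. In 2D this takes $O((n+k^2)\log n)$ expected time. The 2D algorithm has since been derandomized [7] and made dynamic [12]. In 3D there are about $k^3$ candidate points, and the bottleneck is to compute their levels. Doing so by range counting leads to Chan's bound of $\tilde O(n+k^{11/4}n^{1/4})$. We are not aware of any later improvement.

For the approximate minimization problem in 3D, Har-Peled and Koltun [13] gave an $O(n(\varepsilon^{-2}\log n)^4)$ time algorithm. Random sampling reduces $k$ to $\tilde O(\varepsilon^{-2})$ (see Aronov and Har-Peled [3]), after which Chan's algorithm takes $\tilde O(n+\varepsilon^{-22/3})$ time. Reducing $k$ to about $\varepsilon^{-3/2}$ with relative approximations [14] would still leave $\tilde O(n+\varepsilon^{-11/2})$. Matheny and Phillips [16] achieve $\tilde O(n+\varepsilon^{-3})$ for separation in 3D, but with the weaker additive error $\varepsilon n$.

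**Range summaries.** Afshani, Cheng, Basu Roy and Wei [1] consider planes that carry an ordered key, and they report the approximate distribution of the keys among the planes below a query point. If there are $k$ such planes, a shallow cutting confines them to a conflict list of size $O(k)$. The list is then counted by intervals of keys. It can also be replaced by a small sample that preserves ranks, and an error relative to the list is then an error relative to the answer. They do not consider optimization problems.

**The Model of Computation.** We use the real RAM. We add the four halfspaces that define $T$ to $H$, which changes no level inside $T$. The *key* $g_h\in\mathbb R^2$ of a constraint $h$ is the horizontal part of the gradient of $s_h$. Throughout, we make the usual assumption of general position:

- no bounding plane is vertical or horizontal, and no two keys are parallel;
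- any three bounding planes meet in exactly one point, and no four have a common point;
- distinct vertices have distinct heights.

### 1.2 Our Contributions

Table 1 summarizes the results. Our exact algorithm is deterministic and saves a factor of about $(n/k)^{1/4}$ in the second term of Chan's bound. For $k=n^{1/3}$, for example, the running time drops from $\tilde O(n^{7/6})$ to $O(n\log n)$. For $k=n^{o(1)}$, the old and new bounds are both near-linear.

**Table 1.** Running times in 3D. The dagger marks a bound that is optimal up to a logarithmic factor for listing the local minima of level at most $k$.

| Problem | Time | Remark |
|---|---|---|
| Exact | $O(nk^4)$ | [19] |
| | $\tilde O(n+k^{11/4}n^{1/4})$ | Expected [5] |
| | $\boldsymbol{O((n+k^3)\log n)}$ | **New**, deterministic † |
| Approximate | $\tilde O(n\varepsilon^{-8})$ | [13] |
| | $\tilde O(n+\varepsilon^{-22/3})$ | Sampling [3] and [5] |
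| | $\boldsymbol{\tilde O(n+\varepsilon^{-7/2})}$ | **New**, Monte Carlo |

We keep Chan's plan of forming $O(k)$ convex polyhedra and one candidate per triple of them. The difficulty is that the $k^3$ candidates may violate very different sets of constraints. We therefore ask for more than the level of a candidate: we ask how the keys of its violated constraints are distributed. The basis of the candidate cuts the plane of keys into three sectors, one for each *pair* of its polyhedra.

Our main observation is that, for a fixed pair of polyhedra, the sector counts of *all* its $O(k)$ candidates involve only a constant number of conflict lists. One sweep over these lists then computes all the counts. This is a 3D counterpart of Chan's planar method, which counts along the two chains through a vertex. For the approximate problem we run the same sweep on rank-preserving samples of the lists, as in [1]. The bit-packing techniques of [1] are not needed.

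## 2 Preliminaries

This section collects our tools. They are known results or variants of known constructions, and the longer proofs are in the appendices. Fix an axis-parallel box $D$ that contains $T$ in its interior. A constraint with a non-vertical boundary is a *floor* if it lies above its bounding plane, and a *ceiling* otherwise.

### 2.1 Shallow Cuttings and Colorings

We use Matoušek's shallow cuttings [18], with the deterministic construction of Chan and Tsakalidis [7], clipped to the base of $D$.

**Lemma 1 ([7, 18]).** *Given $N$ non-vertical planes and an integer $t\ge1$, one can compute in $O(N\log N)$ time a set of $O(1+N/t)$ triangles with the following properties.*

- *Their vertical projections are interior-disjoint and cover exactly the base of $D$.*
- *A point of $D$ with at most $t$ planes strictly below it lies on or below any triangle whose projection contains its projection.*
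- *The downward prism of each triangle meets $O(t)$ planes. These* conflict lists *are computed as well.*

**Lemma 2.** *There is a constant $c\ge1$ with the following property. Given a set $G$ of $N$ floors and ceilings and an integer $t\ge 1$, one can compute the following in $O(N\log N)$ time.*

*(a) A family of $O(1+N/t)$ lists, each consisting of $O(t)$ floors or $O(t)$ ceilings of $G$, of total size $O(N)$. Given $q\in D$ with $|V_G(q)|\le t$, one can find in $O(\log N)$ time a list containing all floors of $V_G(q)$ and a list containing all ceilings of $V_G(q)$.*

*(b) A set $G^{(t)}$ of $O(1+N/t)$ floors and ceilings such that, for all $q\in D$,*
$$|V_G(q)|\le t\quad\Longrightarrow\quad q\in\bigcap G^{(t)}\quad\Longrightarrow\quad |V_G(q)|\le ct .$$

*Proof.* We treat the ceilings; the floors are symmetric. A point violates a ceiling exactly when the bounding plane passes strictly below it. Part (a) is therefore Lemma 1 together with planar point location [9].

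For (b), take the halfspaces below the facets of the upper hull of the triangles' vertices. The first implication is immediate. A point $q\in D$ in all these halfspaces lies on or below a convex combination of three vertices. Any plane strictly below $q$ is then strictly below one of the three, so it belongs to one of three conflict lists. ∎

The next lemma is a deterministic form of Clarkson's algorithm [8]. Faster methods exist [10], but this one is enough. The proof is in Appendix A.

**Lemma 3.** *A set $G$ of $N$ floors and ceilings can be preprocessed in $O(N\log N)$ time so that membership in $\bigcap G$ can be tested in $O(\log N)$ time. Moreover, given three preprocessed sets $G_1,G_2,G_3$, one can find a lowest and a highest point of $D\cap\bigcap(G_1\cup G_2\cup G_3)$, or find that it is empty, in time $O\big(1+\sum_i\sqrt{|G_i|}\big)$.*

Our $O(k)$ polyhedra will come from a coloring. Colorings of this kind appear in [5] and [2]. The fast construction in Appendix B borrows the idea of setting aside overloaded planes from Chan's dynamic convex hull structure [6].

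**Lemma 4.** *Let $R\subseteq H$ and $1\le K=O(n)$. In $O(n\log n)$ time one can color $R$ with $O(K)$ colors so that, for every $q\in D$ with $|V_R(q)|\le K$, the members of $V_R(q)$ have distinct colors.*

### 2.2 Rank-Preserving Approximations

We identify a floor or ceiling bounded by $z=\alpha x+\beta y+\delta$ with its dual point $(\alpha,\beta,\delta)$. Among constraints of one type, being violated by a given point is decided by the sign of one affine function of the dual point. Having a key in a given convex sector with apex at the origin is decided by two such signs.

Call a set of dual points *simple* if membership in it is decided by the signs of at most five affine functions. A sample that is accurate on simple sets preserves the angular ranks of the keys among violated constraints. It plays the role of the rank-preserving approximations of [1]. The following lemma is proved in Appendix C.

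**Lemma 5.** *Let $L\subseteq H$ consist of at most $M$ constraints of one type, and let $0<\Delta\le M$. In $O(|L|\log n)$ time one can draw a weighted random sample $E(L)\subseteq L$ of size $\tilde O((M/\Delta)^{3/2})$ with the following property. For any fixed simple set $\Gamma$, with high probability, the weight of $E(L)\cap\Gamma$ differs from $|L\cap\Gamma|$ by at most $\Delta$.*

## 3 Exact Linear Programming with Violations

In this section we prove the following.

**Theorem 6.** *All local minima in $T$ of level at most $k$, together with their levels, can be computed deterministically in $O((n+k^3)\log n)$ time. Problem 1 can be solved in the same time. So can its minimization version, with $k$ denoting the minimum level.*

**Corollary 7.** *For $n$ points in general position, each of the following can be computed deterministically in $O((n+k^3)\log n)$ time, where $k$ is the optimal value:*

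- *a plane that misclassifies the fewest of a set of red and blue points in $\mathbb R^3$;*
- *a circle, with either color inside, that misclassifies the fewest of a set of red and blue points in $\mathbb R^2$;*
- *the Tukey depth of a given point in $\mathbb R^4$.*

We start with an identity. Let $v$ be a vertex with basis $b_1,b_2,b_3$. Their gradients are linearly independent, so there are unique reals $\lambda_1,\lambda_2,\lambda_3$ such that
$$z(x)-z(v)=\lambda_1s_{b_1}(x)+\lambda_2s_{b_2}(x)+\lambda_3s_{b_3}(x)\qquad\text{for all }x. \tag{1}$$
Taking the horizontal part of the gradient gives
$$\lambda_1g_{b_1}+\lambda_2g_{b_2}+\lambda_3g_{b_3}=0. \tag{2}$$
The keys are nonzero and pairwise non-parallel, so no $\lambda_i$ vanishes. Hence $v$ is a local minimum if and only if all three $\lambda_i$ are positive.

**Observation 8.** *Let $R\subseteq H$ contain the four constraints of $T$. For every $q\in T$ there is a local minimum $v\in T$ with basis in $R$ such that $z(v)\le z(q)$ and $V_R(v)\subseteq V_R(q)$.*

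*Proof.* The polytope $\bigcap(R\setminus V_R(q))$ contains $q$ and lies in $T$. Let $v$ be its lowest vertex. Near $v$ the polytope coincides with the intersection of the basis of $v$, so $v$ is a local minimum. ∎

### 3.1 Base Solution: The Candidates

We describe the construction for a subset $R\subseteq H$ that contains the constraints of $T$, and for an integer $1\le r=O(n)$. The exact algorithm uses $R=H$ and $r=k$. In Section 4, $R$ will be a sample.

**The polyhedra.** Using Lemma 2(b), let
$$Q=D\cap\bigcap R^{(r+3)}\qquad\text{and}\qquad K=c(r+3).$$
Every point of $Q$ violates at most $K$ constraints of $R$. Apply Lemma 4 with this $K$ to obtain color classes $R_1,\dots,R_m$, where $m=O(r)$. A point of $Q$ thus violates at most one constraint of each color.

Put $A_i=\bigcap R_i$. For each unordered pair of distinct colors, define the convex polytope
$$P_{ij}=Q\cap A_i\cap A_j .$$
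If it is nonempty, let $u_{ij}$ be a lowest point and $u'_{ij}$ a highest point of it.

The next lemma shows that a shallow local minimum can be read off from the points $u_{ij}$.

**Lemma 9.** *Let $v\in T$ be a local minimum with basis $b_1,b_2,b_3\in R$ and $|V_R(v)|\le r$. Then the colors $i,j,l$ of $b_1,b_2,b_3$ are distinct, and $v\in Q\cap A_i\cap A_j\cap A_l$. Moreover, $b_3$ is the unique constraint of color $l$ violated by $u_{ij}$, and symmetrically for $b_1$ and $b_2$.*

*Proof.* Take a small ball $U\subseteq D$ around $v$ that meets no bounding planes other than those of the basis. Every point of $U$ violates at most $r+3$ constraints of $R$, so $U\subseteq Q$.

Some point of $U$ violates all of $b_1,b_2,b_3$. The members of $V_R(v)\cup\{b_1,b_2,b_3\}$ therefore have distinct colors. In particular $i,j,l$ are distinct, and $v$ violates no constraint of these three colors.

Now choose $x\in U$ with $s_{b_1}(x)=s_{b_2}(x)=0$ and $s_{b_3}(x)<0$. Then $V_R(x)=V_R(v)\cup\{b_3\}$, so $x\in P_{ij}$. By (1), $z(x)<z(v)$, and hence $z(u_{ij})<z(v)$. The point $u_{ij}$ satisfies $b_1$ and $b_2$, so (1) forces $s_{b_3}(u_{ij})<0$. Uniqueness holds because $u_{ij}\in Q$. ∎

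**The algorithm.** We preprocess $R^{(r+3)}$ and every $R_i$ by Lemma 3, and we build the lists of Lemma 2(a) for $R$ with $t=K$. For each pair of colors, we compute $u_{ij}$ and $u'_{ij}$. We then find $V_R(u_{ij})$ by scanning two lists, and we store it in an array indexed by color.

For each triple $\{i,j,l\}$ of colors, we look up three constraints:

- the constraint of color $l$ violated by $u_{ij}$;
- the constraint of color $j$ violated by $u_{il}$;
- the constraint of color $i$ violated by $u_{jl}$.

If all three exist, let $v$ be the vertex they define. We keep $v$ as a *candidate* if it is a local minimum and lies in $T\cap Q\cap A_i\cap A_j\cap A_l$.

By Lemma 9, every local minimum in $T$ with basis in $R$ and $|V_R(v)|\le r$ is a candidate. Let $\mathcal C_{ij}$ be the set of candidates whose basis uses the colors $i$ and $j$. By construction,
$$\mathcal C_{ij}\subseteq P_{ij}\qquad\text{and}\qquad|\mathcal C_{ij}|\le m .$$

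**Running time.** Preprocessing takes $O(n\log n)$ time. By the Cauchy–Schwarz inequality, $\sum_i\sqrt{|R_i|}\le\sqrt{mn}$. So all the linear programs together take time
$$O\left(m\sqrt{mn}+m^2\sqrt{1+n/r}\right)=O\left(\sqrt{nr^3}+r^2\right)=O(n+r^3).$$
Filling the arrays takes $O(m^2(K+\log n))$ time, and testing the triples takes $O(m^3\log n)$ time. The total is $O((n+r^3)\log n)$.

### 3.2 Counting by Sectors

We now compute the levels of the candidates with respect to the whole set $H$. Let $v\in\mathcal C_{ij}$, and let $b$ and $b'$ be its basis constraints of colors $i$ and $j$. Define the sector
$$\sigma_{ij}(v)=\{-\alpha g_b-\beta g_{b'}:\ \alpha,\beta\ge0\},$$
and let
$$X_{ij}(v)=\{h\in V(v):\ g_h\in\sigma_{ij}(v)\}.$$

**Lemma 10.** *If the basis of a candidate $v$ has colors $i,j,l$, then $V(v)$ is the disjoint union of $X_{ij}(v)$, $X_{il}(v)$ and $X_{jl}(v)$.*

*Proof.* The coefficients in (2) are positive. So the rays spanned by $-g_{b_1},-g_{b_2},-g_{b_3}$ cut the plane into three convex sectors, which are $\sigma_{ij}(v)$, $\sigma_{il}(v)$ and $\sigma_{jl}(v)$. A violated constraint is not in the basis, so its key is parallel to none of the rays. It therefore lies in exactly one sector. ∎

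Fix a pair $\{i,j\}$ with $P_{ij}\neq\emptyset$. For $h\in H$ and $z(u_{ij})\le t\le z(u'_{ij})$, let
$$f_h(t)=\max\{s_h(x):\ x\in P_{ij},\ z(x)=t\}.$$
The function $f_h$ is concave, because $P_{ij}$ is convex and $s_h$ is affine. The following lemma is the heart of the paper. It says that if $v$ violates a constraint in its sector, then so does the entire horizontal slice of $P_{ij}$ through $v$.

**Lemma 11.** *Let $v\in\mathcal C_{ij}$ and $h\in H$ with $g_h\in\sigma_{ij}(v)$. Then $s_h(v)=f_h(z(v))$. Consequently,*
$$X_{ij}(v)\subseteq V(u_{ij})\cup V(u'_{ij})\qquad\text{for every }v\in\mathcal C_{ij}.$$

*Proof.* Write $g_h=-\alpha g_b-\beta g_{b'}$ with $\alpha,\beta\ge0$. Let $x\in P_{ij}$ have the same height as $v$, and regard $x-v$ as a vector in $\mathbb R^2$. Since $s_b(v)=s_{b'}(v)=0$ and $P_{ij}\subseteq b\cap b'$, we have
$$s_h(x)-s_h(v)=\langle g_h,x-v\rangle=-\alpha s_b(x)-\beta s_{b'}(x)\le0 .$$
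As $v\in P_{ij}$, this proves the first claim.

If $h\in X_{ij}(v)$, then $f_h(z(v))<0$. A concave function that is negative somewhere on an interval is negative at one of the endpoints. Since $s_h(u_{ij})\le f_h(z(u_{ij}))$ and $s_h(u'_{ij})\le f_h(z(u'_{ij}))$, one of these two points violates $h$. ∎

So the same few constraints serve all the candidates of a pair. Concavity also lets us count for all of them at once.

**Lemma 12.** *Let $E$ be a list of $O(n)$ weighted constraints from $H$, possibly with repetitions. In $O((m+|E|)\log n)$ time one can compute, for every $v\in\mathcal C_{ij}$, the total weight of the entries of $E$ that belong to $X_{ij}(v)$.*

*Proof.* We rotate a ray once around the origin of the plane of keys. It stops at the keys of $E$ and at the boundaries of the sectors $\sigma_{ij}(v)$. By general position, no key lies on such a boundary. A candidate is *active* while the ray lies in its sector, which happens during at most two intervals of the sweep.

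We maintain two structures. The first is a balanced search tree of the active candidates, ordered by height, with links between neighbors. The second is a static tree with one counter for each member of $\mathcal C_{ij}$, in order of height. It supports adding a value to a range of counters, and reading one counter, in $O(\log n)$ time.

Suppose the ray reaches the key of an entry $h$. Let $v_1,\dots,v_a$ be the active candidates from bottom to top, and put $y_e=s_h(v_e)$. By Lemma 11, $y_1,\dots,y_a$ are values of the concave function $f_h$ at increasing arguments. Hence the condition $y_e<y_{e+1}$ holds exactly for a prefix of the indices, and one search in the tree finds a largest $y_e$.

If this value is negative, all active candidates violate $h$, and we add the weight of $h$ to all counters. Otherwise, the sequence is monotone on either side of its maximum. The negative values then form a prefix and a suffix, which two more searches find. We add the weight of $h$ to the two corresponding disjoint ranges of counters.

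In both cases, the counter of an active candidate $v$ changes exactly when $v$ violates $h$. Counters of inactive candidates may also change. We cancel this by reading the counter of $v$ at the start and at the end of each of its active intervals, and summing the differences. Sorting and handling the $O(m+|E|)$ events takes $O(\log n)$ time per event. ∎

### 3.3 Putting It Together

**Proof of Theorem 6.** Generate the candidates with $R=H$ and $r=k$. For each pair with $P_{ij}\neq\emptyset$, the set $E=V(u_{ij})\cup V(u'_{ij})$ has at most $2K=O(k)$ members, and it can be found in $O(k+\log n)$ time from the lists.

Apply Lemma 12 to $E$ with unit weights. By Lemma 11, this yields $|X_{ij}(v)|$ for all $v\in\mathcal C_{ij}$, in $O(k\log n)$ time. Over all $O(k^2)$ pairs, the cost is $O(k^3\log n)$.

By Lemma 10, the level of each candidate is the sum of its three counts. The candidates of level at most $k$ are exactly the required local minima. By Observation 8, the lowest of them solves Problem 1.

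For the minimization version, start with $k=\lceil n^{1/3}\rceil$ and double $k$, up to $n$, until some local minimum of level at most $k$ is found. Return one of least level, which is optimal by Observation 8. The first run costs $O(n\log n)$, and the bounds for the later runs form a geometric series. ∎

**Optimality.** Take three floors whose keys surround the origin and whose planes meet inside $T$. Replace each by $\lfloor k/3\rfloor$ slightly perturbed copies, and let all other input constraints contain $T$. Every choice of one copy of each floor gives a local minimum of level at most $k$. Listing the local minima therefore needs $\Omega(n+k^3)$ time in the worst case.

**Proof of Corollary 7.** All three problems have the following form: given $p_1,\dots,p_n\in\mathbb R^4$, find $y\neq0$ that minimizes the number of indices with $\langle p_e,y\rangle<0$.

- For planes, a point $x$ gives the vector $\pm(x,1)$, with the sign chosen by its color.
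- For circles, it gives $\pm(x,\|x\|^2,1)$.
- For Tukey depth (compare [4]), translate the given point to the origin.

In general position, at most three of the inner products vanish, and a small change of $y$ makes them positive. So it does not matter how ties are counted.

After scaling, $y$ lies on the boundary of a fixed generic simplex around the origin of $\mathbb R^4$. This boundary consists of five tetrahedra. In generic coordinates, each of them gives an instance of the minimization version of Problem 1. We run the five instances with a common doubling sequence for $k$. ∎

## 4 Approximate Linear Programming with Violations

We now solve Problem 2. A sparse random sample supplies $\tilde O(\varepsilon^{-3})$ candidates, one of which is nearly optimal. Using one sample to propose candidates and another to evaluate them follows Matheny and Phillips [16].

Evaluating each candidate by its own $O(\log n+1/\varepsilon)$ time summary query [1] would cost about $\varepsilon^{-4}$. We instead sweep the samples of the conflict lists once per *pair* of colors.

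### 4.1 The Samples and the Algorithm

Let $\gamma$ be a large constant, and put $p=\gamma\ln n/(\varepsilon k)$. If $p\ge1$, then $k=O(\varepsilon^{-1}\log n)$ and Theorem 6 is fast enough. So assume $p<1$.

**The candidates.** Let $R$ contain the four constraints of $T$, and every other constraint independently with probability $p$. Run Section 3.1 on $R$ with
$$r=\lceil2pk\rceil=O(\varepsilon^{-1}\log n).$$
Recall that $K=c(r+3)$, and put $k'=\lceil2K/p\rceil$. Since $pk\ge1$, we have $k'=O(k)$.

**The summaries.** Build the lists of Lemma 2(a) for the full set $H$ with $t=k'$. For every list $L$, draw $E(L)$ by Lemma 5 with $M=O(k)$ and $\Delta=\varepsilon k/36$, independently of $R$. Each sample has size $\tilde O(\varepsilon^{-3/2})$.

**The estimates.** Consider a pair $\{i,j\}$ with $P_{ij}\ne\emptyset$. For each type, floor or ceiling, let $L$ and $L'$ be the lists of that type found for $u_{ij}$ and $u'_{ij}$. Put the following into $E$, with their weights:

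- the members of $E(L)$ violated by $u_{ij}$;
- the members of $E(L')$ violated by $u'_{ij}$ but not by $u_{ij}$.

Apply Lemma 12 to $E$. The *estimated level* of a candidate is the sum of the values it receives from its three pairs. We return the lowest candidate whose estimated level is at most $(1+2\varepsilon/3)k$. If there is none, we report that no point has level at most $k$.

#### 4.1.1 Analysis

**Lemma 13.** *With high probability, the following hold for all $q,q'\in D$.*

1. *If $q\in T$ and $|V(q)|\le k$, then $|V_R(q)|\le r$.*
2. *If $V(q)\setminus V(q')$ is disjoint from $R$, then it has at most $\varepsilon k/3$ members.*
3. *If $|V_R(q)|\le K$, then $|V(q)|\le k'$.*

*Proof.* There are $O(n^3)$ distinct sets $V(q)$, so it suffices to bound each failure probability by $n^{-\gamma/3}$ and to take $\gamma$ large.

In the first claim, the expectation of $|V_R(q)|$ is at most $pk$. By Chernoff's bound, it exceeds $2pk$ with probability at most $e^{-pk/3}$.

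In the second, a set with more than $\varepsilon k/3$ members avoids $R$ with probability at most $e^{-p\varepsilon k/3}$.

In the third, if $|V(q)|>k'$, then $|V_R(q)|$ has expectation more than $2K$. It is then at most $K$ with probability at most $e^{-K/4}$, and $K\ge2\gamma\ln n$. ∎

We condition on a sample $R$ with these three properties.

**A good candidate exists.** Suppose Problem 1 has a solution $v^*$, and let $v$ be the local minimum that Observation 8 gives for $q=v^*$. Then $z(v)\le z(v^*)$ and $V_R(v)\subseteq V_R(v^*)$.

By the first property, $|V_R(v)|\le r$, so $v$ is a candidate. The set $V(v)\setminus V(v^*)$ is disjoint from $R$. By the second property, $|V(v)|\le(1+\varepsilon/3)k$.

**The estimates are accurate.** The points $u_{ij}$ and $u'_{ij}$ lie in $Q$. By the third property, their levels in $H$ are at most $k'$. So the lists $L$ and $L'$ contain all the constraints of their type that are violated by $u_{ij}$ and $u'_{ij}$, respectively.

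By Lemma 11, the members of $X_{ij}(v)$ of this type form the disjoint union of
$$\{h\in L:\ h\in V(u_{ij})\cap V(v),\ g_h\in\sigma_{ij}(v)\}$$
and
$$\{h\in L':\ h\in \big(V(u'_{ij})\setminus V(u_{ij})\big)\cap V(v),\ g_h\in\sigma_{ij}(v)\}.$$
Each of these is the intersection of a list with a simple set that does not depend on the samples $E(\cdot)$. Lemma 12 returns exactly the total sample weight in these simple sets, summed over both types.

By Lemma 10, the level of $v$ is thus a sum of twelve terms: three pairs, two types and two lists. There are $O(n^3)$ candidates. So, with high probability, every term for every candidate is estimated to within $\Delta$, and every level to within $12\Delta=\varepsilon k/3$.

**Correctness.** Any returned point has level at most $(1+2\varepsilon/3)k+\varepsilon k/3=(1+\varepsilon)k$. If $v^*$ exists, the good candidate has estimated level at most $(1+2\varepsilon/3)k$. The algorithm then returns a point that is no higher than $v^*$.

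**Running time.** The candidates take $O((n+r^3)\log n)$ time. The lists have total size $O(n)$, so building and sampling them takes $O(n\log n)$ time. There are $\tilde O(\varepsilon^{-2})$ pairs, and each costs $\tilde O(\varepsilon^{-1}+\varepsilon^{-3/2})$ time by Lemma 12.

For the minimization version, first test for level $0$ by linear programming. If this fails, binary search finds a value $k$ for which the algorithm returns a point while $k-1$ is rejected. The minimum level is then at least $k$, and the returned point has level at most $(1+\varepsilon)k$. We have shown the following.

**Theorem 14.** *Problem 2 can be solved, with high probability, in $O(n\log n)+\tilde O(\varepsilon^{-7/2})$ time. A point whose level is within a factor $1+\varepsilon$ of the minimum can be found, with high probability, in $\tilde O(n+\varepsilon^{-7/2})$ time.*

## 5 Open Problems

First, our optimality statement concerns listing the local minima. We prove no lower bound for finding only the best one. For $k=\Theta(n)$, a polynomial improvement would mean a truly subcubic algorithm for minimum-error separation in 3D. A more modest goal is to remove the logarithmic factor from the $k^3$ term.

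Second, can the exponent $7/2$ in Theorem 14 be lowered to $3$? Each pair has only $\tilde O(\varepsilon^{-1})$ candidates, yet we read samples of size $\tilde O(\varepsilon^{-3/2})$ for it.

Finally, is $\tilde O(n+k^4)$ time possible in 4D? The arguments for Lemmas 10 and 11 do not depend on the dimension, but the sectors become simplicial cones. The sweep then turns into a range searching problem, and shallow cuttings no longer have linear size.

## References

1. P. Afshani, P. Cheng, A. Basu Roy, Z. Wei. On range summary queries. ICALP 2023. arXiv:2305.03180.
2. G. Aloupis, J. Cardinal, S. Collette, S. Langerman, S. Smorodinsky. Coloring geometric range spaces. *Discrete Comput. Geom.* 41, 2009.
3. B. Aronov, S. Har-Peled. On approximating the depth and related problems. *SIAM J. Comput.* 38, 2008.
4. D. Bremner, D. Chen, J. Iacono, S. Langerman, P. Morin. Output-sensitive algorithms for Tukey depth and related problems. *Stat. Comput.* 18, 2008.
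5. T. M. Chan. Low-dimensional linear programming with violations. *SIAM J. Comput.* 34(4):879–893, 2005. Preliminary version in FOCS 2002.
6. T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. *J. ACM* 57, 2010.
7. T. M. Chan, K. Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. *Discrete Comput. Geom.* 56, 2016.
8. K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.
9. M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications.* Springer, 2008.
10. D. Eppstein. Dynamic three-dimensional linear programming. *ORSA J. Comput.* 4, 1992.
11. H. Everett, J.-M. Robert, M. van Kreveld. An optimal algorithm for the (≤k)-levels, with applications to separation and transversal problems. *Int. J. Comput. Geom. Appl.* 6, 1996.
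12. E. Glazenburg, M. van Kreveld, F. Staals. Robust classification of dynamic bichromatic point sets in $\mathbb R^2$. arXiv:2406.19161, 2024.
13. S. Har-Peled, V. Koltun. Separability with outliers. ISAAC 2005.
14. S. Har-Peled, M. Sharir. Relative $(p,\varepsilon)$-approximations in geometry. *Discrete Comput. Geom.* 45, 2011.
15. M. Matheny, J. M. Phillips. Practical low-dimensional halfspace range space sampling. ESA 2018.
16. M. Matheny, J. M. Phillips. Approximate maximum halfspace discrepancy. arXiv:2106.13851, 2021.
17. J. Matoušek. Efficient partition trees. *Discrete Comput. Geom.* 8, 1992.
18. J. Matoušek. Reporting points in halfspaces. *Comput. Geom.* 2, 1992.
19. J. Matoušek. On geometric optimization with few violated constraints. *Discrete Comput. Geom.* 14, 1995.
20. N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31, 1984.

## Appendix A: Linear Programming Queries

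**Proof of Lemma 3.** For membership tests, store the upper envelope of the floors and the lower envelope of the ceilings with planar point location.

For optimization, let $t=\lceil\sqrt N\rceil$. Store $G^{(t)}$, which has $O(\sqrt N)$ members, and the lists of Lemma 2(a) with parameter $\lceil ct\rceil$. For any $q\in D\cap\bigcap G^{(t)}$, we can then report $V_G(q)$ in $O(\sqrt N)$ time.

We describe how to find the lowest point, breaking ties lexicographically. The highest point is symmetric. Start with $W=\emptyset$ and repeat the following steps.

1. In linear time [20], find the lowest point $q\in D$ that satisfies $W$ and the three sets $G_i^{(t_i)}$. This program is a relaxation of the original one, so if it is infeasible, report that the intersection is empty.
2. Report the constraints of $G_1,G_2,G_3$ violated by $q$. If there are none, return $q$. Otherwise add them to $W$.

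By Helly's theorem, there is a set $B$ of at most four constraints of $G_1\cup G_2\cup G_3$ such that $D\cap\bigcap B$ has the same optimum as the original program, or is empty if that program is infeasible.

Suppose $q$ satisfies $B$. Then the original program is feasible, and $q$ is no better than its optimum. As $q$ solves a relaxation, it equals that optimum, and the algorithm stops. So every round but the last adds a new member of $B$ to $W$. There are at most five rounds, each taking $O(1+\sum_i\sqrt{|G_i|})$ time. ∎

## Appendix B: The Coloring

**Proof of Lemma 4.** We use disjoint palettes for floors and ceilings, and we describe the floors.

**The phases.** Let $G_0$ be the set of floors of $R$. In phase $j$, build the lists of Lemma 2(a) for $G_j$ with $t=K$. For some constant $c_1$, each list has at most $c_1K$ members, and their total size is at most $c_1|G_j|$.

Let $G_{j+1}$ consist of the members of $G_j$ that occur in more than $2c_1$ of these lists. Then $|G_{j+1}|\le|G_j|/2$. We stop at the empty set. All phases together take $O(n\log n)$ time.

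**Choosing the colors.** The size of the palette is the least power of two greater than $2c_1^2K$. We process the phases in reverse order. When phase $j$ is processed, $G_{j+1}$ is already colored. Each $h\in G_j\setminus G_{j+1}$ in turn receives a color that does not yet occur in any phase-$j$ list containing $h$.

To find such a color quickly, every phase-$j$ list keeps a complete binary tree over the palette. Each node counts the colored members of the list whose colors lie in its range. Summed over the at most $2c_1$ lists containing $h$, the count at the root is less than the size of the palette.

If the summed count of a range is less than its size, the same holds for one of its two halves. Descending in this way, we reach an unused color in $O(\log n)$ time. Building and updating the trees takes $O(K+|G_j|\log n)$ time in phase $j$, and $O(n\log n)$ time overall.

**Correctness.** Let $q\in D$ with $|V_R(q)|\le K$, and let $h,h'$ be two floors in $V_R(q)$. Let $j$ be the last phase in which both belong to $G_j$. By Lemma 2(a), some phase-$j$ list contains both.

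At least one of them is not in $G_{j+1}$. So the one that is colored later lies in $G_j\setminus G_{j+1}$, and it avoids the color of the other. ∎

## Appendix C: The Partition Theorem and Approximations

An affine function *splits* a set of points if its sign is not constant on the set. We use the following consequence of Matoušek's partition theorem.

**Theorem 15 ([17]).** *Given $N$ points in $\mathbb R^3$ and an integer $s$ with $\max\{2,N^{1/3}\}\le s<N$, one can partition the points in $O(N\log N)$ time into classes of size at least $s$ and less than $2s$, such that every affine function splits $O((N/s)^{2/3})$ classes.*

**Smaller classes.** For an arbitrary integer $s\ge2$, apply Theorem 15 recursively to every class of size $N'\ge2s$, with parameter $\max\{s,\lfloor\sqrt{N'}\rfloor\}$. The recursion has depth $O(\log\log N)$. The logarithms of the class sizes decrease geometrically, so the total time is $O(N\log N)$.

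A class is split only if its parent is split, and each level of the recursion loses a constant factor in the bound. We thus obtain $O(1+N/s)$ classes of size less than $2s$. For some constant $a$, every affine function splits at most $\max\{1,N/s\}^{2/3}\log^an$ of them.

**Proof of Lemma 5.** We take one random point from each class, as in [15]. For a large constant $\gamma'$, let
$$s_0=\left(\frac{\Delta^2}{\gamma' M^{2/3}\log^{a+1}n}\right)^{3/4}.$$
Then $s_0\le M$ and $M/s_0=\tilde O((M/\Delta)^{3/2})$. If $s_0<2$, let $E(L)=L$ with unit weights, which is small enough.

Otherwise, partition the dual points of $L$ as above with $s=\lfloor s_0\rfloor$. From each class independently, choose one point uniformly at random and give it the size of the class as its weight. The sample has $O(M/s_0)$ points.

Fix a simple set $\Gamma$. A class that is split by none of its five functions lies entirely inside or entirely outside $\Gamma$, and so contributes no error. At most $5\kappa$ classes remain, where $\kappa=(M/s)^{2/3}\log^an$. Their errors are independent and have mean zero, and each lies in an interval of length at most $2s$.

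By the choice of $s$, we have $\kappa s^2\le\Delta^2/(\gamma'\log n)$. By Hoeffding's inequality, the total error exceeds $\Delta$ with probability at most
$$2\exp\left(-\frac{\Delta^2}{10\kappa s^2}\right)\le2\exp\left(-\frac{\gamma'\log n}{10}\right).$$
Taking $\gamma'$ large completes the proof. ∎
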